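\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathbb{M}}
\newcommand{\ch}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Harmonic forms and de Rham cohomology of totally geodesic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give short proofs of the Baudoin--Grong vanishing theorems for the de Rham
cohomology of a totally geodesic Riemannian foliation. The only analytic input
is the classical Hodge theorem. No horizontal Laplacian, hypoellipticity or
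heat semigroup is needed.
\end{abstract}

\section{Introduction}

On a compact oriented Riemannian manifold every de Rham class contains a
harmonic form, and an integration by parts shows that enough positive curvature
forces this form to vanish. Bochner \cite{Bo} obtained $H^1_{dR}=0$ in this way
from positive Ricci curvature, and Meyer \cite{Me,GM} obtained vanishing in all
intermediate degrees from a positive curvature operator.

On a Riemannian foliation, assumptions on the transverse curvature usually lead
to conclusions about basic cohomology, as in \cite{HR,MRT}. Baudoin and Grong
\cite{BG} showed that they also control the cohomology of the manifold itself,
when the leaves are totally geodesic and the horizontal distribution is bracket
generating of step two. For contact manifolds their result reads as follows.

\begin{theorem}[\cite{BG}, Theorem 1.1]\label{th:contact}
A compact, connected, oriented K-contact manifold $\M$ satisfies
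$H^1_{dR}(\M)=0$ if its horizontal Tanno Ricci curvature is positive. It
satisfies $H^k_{dR}(\M)=0$ for all $0<k<\dim\M$ if its horizontal Tanno
curvature operator is positive.
\end{theorem}

This is a special case of two general theorems, one for one-forms and one for
$k$-forms. Their proofs in \cite{BG}, the only ones we know of, construct a
family of non-elliptic and generally non-symmetric Laplacians on forms,
establish Weitzenb\"ock identities and hypoellipticity for them, and show that
their heat semigroups contract closed forms. We prove both theorems, under the
same hypotheses, using ordinary harmonic forms.

Section~2 treats one-forms. The observation there is that the horizontal and
vertical parts of a harmonic one-form are separately coclosed. One can then
apply Bochner's argument to the horizontal part alone, and the curvature of the
leaves never appears. Section~3 treats $k$-forms. The observation there is that
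the hypotheses force the leaves to be flat. When the leaves are shrunk, the
Riemannian curvature therefore tends to that of the product of a local leaf
space with $\mathbb{R}^m$, and Meyer's argument applies to the shrunken metric.

We end with the origin of the ingredients. Lemma~\ref{lem:Yano} is Yano's
integral formula \cite{Ya} for a connection with torsion, and
Lemma~\ref{lem:split} is akin to the commutation of the horizontal and vertical
Laplacians in \cite{BB}. Shrinking flat leaves is a standard way to collapse
with bounded curvature \cite{CG,Co}. Tanno \cite{Ta68} already rescaled the
Reeb direction to study Betti numbers, and \cite{AK} studies the Hodge
Laplacian of a Riemannian foliation in the adiabatic limit. We use Meyer's
argument in the form given by Poor \cite{Po}. The large scaling parameter and
the count of horizontal degrees in Section~3 also occur in \cite{BG}, for the
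horizontal Laplacians. Finally, \cite[Remarks 2.15 and 4.5]{BG} consider the
classical Bochner method for the rescaled metrics, and point out that the
hypotheses need not make their Ricci curvature or curvature operator positive.
The proofs below require neither.

\section{Bochner's method on harmonic one-forms}

Throughout the paper, $\M$ is a compact, connected, oriented manifold of
dimension $n+m$, carrying a Riemannian foliation with bundle-like metric
$g=\langle\cdot,\cdot\rangle$ and totally geodesic leaves of dimension $m$. We
write $\V$ for the tangent bundle of the leaves and $\ch=\V^\perp$. As in
\cite[Sections 2.1 and 4]{BG}, we assume that $\ch+[\ch,\ch]=T\M$. This section
proves the following result.

\begin{theorem}[\cite{BG}, Theorem 2.1]\label{th:one}
If the quadratic form $Q$ on $T\M$ defined in \eqref{eq:Q} is positive
definite, then $H^1_{dR}(\M)=0$.
\end{theorem}

\subsection{The Bott connection}

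The letters $X,Y$ denote horizontal vector fields, $Z,Z'$ vertical ones and
$A,B,C$ arbitrary ones, while $X_1,\dots,X_n$ is a local orthonormal frame of
$\ch$. In terms of the Levi-Civita connection $\nabla^g$, the Bott connection is
\begin{align*}
\nabla_XY&=\pi_\ch\nabla^g_XY, & \nabla_ZX&=\pi_\ch[Z,X],\\
\nabla_ZZ'&=\pi_\V\nabla^g_ZZ', & \nabla_XZ&=\pi_\V[X,Z].
\end{align*}
It preserves $\ch$ and $\V$, and the bundle-like and totally geodesic
conditions say exactly that $\nabla g=0$. Its torsion is
$T(A,B)=-\pi_\V[\pi_\ch A,\pi_\ch B]$, so the step two condition says that the
values of $T$ span $\V$ at every point. Its curvature is
$R(A,B)=[\nabla_A,\nabla_B]-\nabla_{[A,B]}$.

Locally, the leaves are the fibers of a Riemannian submersion onto a local leaf
space. Horizontal lifts of vector fields on that space are called \emph{basic}.
If $X,Y$ are basic, then $[Z,X]$ is vertical, so $\nabla_ZX=0$, and
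$\nabla_XY$ is the lift of the Levi-Civita derivative on the leaf space
\cite{ON}. Hence the restriction of $R$ to $\ch$ is the lift of the Riemann
tensor of the leaf space, and
\begin{equation}\label{eq:mixed}
R(X,Z)Y=0,
\end{equation}
because all three terms of $R(X,Z)Y$ vanish when $X,Y$ are basic.

The metrics $g_\ve=g_\ch\oplus\frac1\ve g_\V$, $\ve>0$, are all parallel for
$\nabla$. By Koszul's formula, the Levi-Civita connection of $g_\ve$ is
$\nabla+S$, where $S=S^\ve$ is given by
\begin{equation}\label{eq:Koszul}
2g_\ve(S_AB,C)=-g_\ve(T(A,B),C)+g_\ve(T(B,C),A)-g_\ve(T(C,A),B).
\end{equation}
The right side vanishes if $A=C$ is horizontal or vertical. The Riemannian
divergence can therefore be computed as $\dv B=\tr\nabla B$.

Define a skew-symmetric endomorphism $J_Z$ of $\ch$ by
$\langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle$, so that
$|J_Z|^2=-\tr J_Z^2$, and put
\[
\Ric_\ch(X,X)=\sum_i\langle R(X_i,X)X,X_i\rangle,\qquad
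\delta_\ch T(X)=\sum_i(\nabla_{X_i}T)(X,X_i).
\]
With vectors and covectors identified by $g$, the quadratic form of
\cite{BG}, which goes back to \cite{BGa}, is
\begin{equation}\label{eq:Q}
Q(X+Z)=\Ric_\ch(X,X)-\langle\delta_\ch T(X),Z\rangle+\tfrac14|J_Z|^2 .
\end{equation}

\begin{remark}
The positivity condition in \cite[Section 2.3]{BG} is worded for horizontal
one-forms, but it is applied to all one-forms in \cite[Lemma 2.17]{BG}, and it
has to be read that way. Indeed, let $\beta$ be the standard contact form of
the unit sphere $\mathbb{S}^3$, and foliate $\mathbb{S}^3\times\mathbb{S}^1$,
with the metric $g_{\mathbb{S}^3}+(dt+\beta)^2$, by the orbits of the unit
Killing field $\partial_t$. Then $\ch$ has step two because $d\beta$ vanishes
nowhere, and $Q(X)=2|X|^2$ on $\ch$, yet $H^1_{dR}\neq0$.
\end{remark}

\begin{example}\label{ex:flow}
Let $m=1$, let $Z$ be a local unit vertical field and let
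$\theta=\langle Z,\cdot\rangle$. Then $\nabla Z=0$ and $T=d\theta\otimes Z$.
Since $d\theta$ is closed and $\iota_Zd\theta=0$, it is the pull-back of a
closed two-form $\sigma$ on the local leaf space. Evaluating on basic fields
gives $\nabla_ZT=0$.

The Reeb foliation of a K-contact manifold is of this type, and $\nabla$ is
then Tanno's connection \cite{Ta89}. In this case $n=2\ell$ and
$J_Z^2=-\mathrm{Id}$, so $\sigma$ is the fundamental form of an almost
Hermitian structure. Thus $*\sigma=\sigma^{\ell-1}/(\ell-1)!$ is closed, which
means that $\delta_\ch T=0$. It follows that
$Q(X+tZ)=\Ric_\ch(X,X)+\frac n4t^2$, and $Q$ is positive as soon as
$\Ric_\ch$ is.
\end{example}

\subsection{Harmonic one-forms and $H^1_{dR}(\M)$}

Integrals in this subsection are taken with respect to the volume of $g$.

\begin{lemma}\label{lem:Yano}
For every horizontal vector field $U$ and every vector field $A$,
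\[
\int_\M\dv A\,\dv U=\int_\M\sum_i
\big\langle R(X_i,A)U+\nabla_{\nabla_{X_i}A+T(A,X_i)}U,\;X_i\big\rangle .
\]
\end{lemma}

\begin{proof}
By the definitions of curvature and torsion,
\[
R(B,A)U+\nabla_{\nabla_BA+T(A,B)}U=\nabla_B(\nabla_AU)-(\nabla_A(\nabla U))(B).
\]
Take the trace in $B$. The left side is horizontal, so its trace is the sum in
the statement. The trace of the right side is $\dv(\nabla_AU)-A(\dv U)$, whose
integral is $\int_\M\dv A\,\dv U$.
\end{proof}

Now let $\alpha$ be a harmonic one-form for $g$, and write its dual vector
field as $U+W$ with $U$ horizontal and $W$ vertical. Since
$d\alpha(A,B)=(\nabla_A\alpha)(B)-(\nabla_B\alpha)(A)+\alpha(T(A,B))$, the
equations $\delta\alpha=0$ and $d\alpha=0$ give
\begin{align}
\dv W&=-\dv U,\label{eq:h1}\\
\langle\nabla_ZU,X\rangle&=\langle\nabla_XW,Z\rangle,\label{eq:h2}\\
\nabla_XU&=\Sigma X-\tfrac12J_WX,\label{eq:h3}
\end{align}
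where $\Sigma$ is a symmetric endomorphism of $\ch$.

\begin{lemma}\label{lem:split}
We have $\dv U=0$, $\nabla_XW=0$ and $\nabla_ZU=0$.
\end{lemma}

\begin{proof}
Take $A=W$ in Lemma~\ref{lem:Yano}. The torsion term is zero because $W$ is
vertical, and the curvature term is zero by \eqref{eq:mixed}. By \eqref{eq:h1},
and by \eqref{eq:h2} with $Z=\nabla_{X_i}W$, what remains is
\[
-\int_\M(\dv U)^2=\int_\M\sum_i|\nabla_{X_i}W|^2 .
\]
Both sides must vanish, and then \eqref{eq:h2} gives $\nabla_ZU=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:one}]
Take $A=U$ in Lemma~\ref{lem:Yano}. The left side and the torsion term vanish
by Lemma~\ref{lem:split}. By \eqref{eq:h3} we obtain
\[
0=\int_\M\Big(\Ric_\ch(U,U)+\tr\big((\Sigma-\tfrac12J_W)^2\big)\Big)
=\int_\M\Big(\Ric_\ch(U,U)+|\Sigma|^2-\tfrac14|J_W|^2\Big).
\]
Next, since $\nabla_{X_i}W=0$, equation \eqref{eq:h3} also gives
\begin{align*}
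\dv(J_WU)&=\sum_i\big\langle W,(\nabla_{X_i}T)(U,X_i)+T(\nabla_{X_i}U,X_i)\big\rangle\\
&=\langle\delta_\ch T(U),W\rangle+\tfrac12|J_W|^2 .
\end{align*}
Integrating this and adding it to the previous identity yields
\[
0=\int_\M\big(Q(U-W)+|\Sigma|^2\big).
\]
As $Q$ is positive definite, $U=W=0$. So every harmonic one-form vanishes, and
$H^1_{dR}(\M)=0$ by the Hodge theorem.
\end{proof}

\section{Bochner's method on harmonic $k$-forms}

\subsection{Main result}

The horizontal curvature operator $R_\ch$ is the symmetric endomorphism of
$\wedge^2\ch\cong\wedge^2\ch^*$ given by
$\langle R_\ch(X_i\wedge X_j),X_p\wedge X_q\rangle
=\langle R(X_i,X_j)X_q,X_p\rangle$.

\begin{theorem}[\cite{BG}, Theorem 4.3]\label{th:k}
Suppose that $R_\ch\ge c$ for a constant $c>0$, and that $\nabla_ZT=0$ for all
vertical $Z$. Then $H^k_{dR}(\M)=0$ whenever $m<k<n$.
\end{theorem}

Before proving it, we derive the remaining statements.

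\begin{corollary}[\cite{BG}, Corollary 4.4]\label{cor}
If $m=1$ and both $R_\ch$ and $Q$ are positive definite, then
$H^k_{dR}(\M)=0$ for $0<k<n+1$.
\end{corollary}

\begin{proof}
By Example~\ref{ex:flow}, Theorem~\ref{th:k} applies and covers $1<k<n$.
Theorem~\ref{th:one} covers $k=1$, and Poincar\'e duality then covers $k=n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:contact}]
Positivity of $R_\ch$ implies that of $\Ric_\ch$, which implies that of $Q$ by
Example~\ref{ex:flow}. Apply Theorem~\ref{th:one} and Corollary~\ref{cor}.
\end{proof}

\subsection{The curvature operator of $g_\ve$ under scaling}

\begin{lemma}\label{lem:flat}
If $\nabla_ZT=0$ for all vertical $Z$, then the leaves are flat, that is,
$R(Z,Z')$ vanishes on $\V$.
\end{lemma}

\begin{proof}
For basic $X,Y$ and every vertical $Z$ we have
$\nabla_Z(T(X,Y))=(\nabla_ZT)(X,Y)=0$. Since $[Z,Z']$ is vertical, it follows
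that $R(Z,Z')(T(X,Y))=0$. The vectors $T(X,Y)$ span $\V$.
\end{proof}

Let $Z_1,\dots,Z_m$ be a local $g$-orthonormal frame of $\V$. The frame
\[
(e_1,\dots,e_{n+m})=(X_1,\dots,X_n,\sqrt\ve Z_1,\dots,\sqrt\ve Z_m)
\]
is orthonormal for $g_\ve$. Denote the $g_\ve$-norm by $|\cdot|_\ve$, the
Riemann tensor of $g_\ve$ by $R^\ve$, and set
$K_{abpq}=g_\ve(R^\ve(e_a,e_b)e_q,e_p)$. All error terms below refer to
$\ve\to+\infty$ and are uniform on $\M$.

\begin{proposition}\label{prop:limit}
Assume that $\nabla_ZT=0$ for all vertical $Z$. Up to an error
$O(\ve^{-1/2})$, the component $K_{abpq}$ equals
$\langle R_\ch(X_a\wedge X_b),X_p\wedge X_q\rangle$ if $a,b,p,q\le n$, and
equals zero otherwise.
\end{proposition}

\begin{proof}
The tensors $T$ and $\nabla T$ take vertical values and vanish as soon as one
argument is vertical; for the direction of differentiation, this is the
hypothesis. Hence $|T|_\ve=\ve^{-1/2}|T|$ and
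$|\nabla T|_\ve=\ve^{-1/2}|\nabla T|$. By \eqref{eq:Koszul} and
$\nabla g_\ve=0$, the norms $|S|_\ve$ and $|\nabla S|_\ve$ are also
$O(\ve^{-1/2})$. The curvature of $\nabla+S$ is
\[
R^\ve(A,B)=R(A,B)+(\nabla_AS)_B-(\nabla_BS)_A+S_{T(A,B)}+[S_A,S_B],
\]
and therefore
\[
K_{abpq}=g_\ve(R(e_a,e_b)e_q,e_p)+O(\ve^{-1/2}).
\]
This proves the claim when all four vectors are horizontal and, by
Lemma~\ref{lem:flat}, when all four are vertical. Call a pair of indices
\emph{mixed} if one is horizontal and the other vertical. If $(p,q)$ is mixed,
the claim holds because $R(e_a,e_b)$ preserves $\ch$ and $\V$. If $(a,b)$ is
mixed, use $K_{abpq}=K_{pqab}$. In the remaining case one pair is horizontal
and the other vertical, and the Bianchi identity
$K_{abpq}=-K_{bpaq}-K_{pabq}$ reduces it to the mixed case.
\end{proof}

\subsection{Proof of Theorem~\ref{th:k}}

Let $(e^a)$ be the dual coframe and $D$ the Levi-Civita connection of $g_\ve$.
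The classical Weitzenb\"ock formula (see \cite[Section 9.4]{Pe}) expresses the
Hodge Laplacian of $g_\ve$ as
\[
D^*D-\sum_{a,b}e^a\wedge\iota_{e_b}R^\ve(e_a,e_b).
\]
Following \cite{Po}, introduce the skew-symmetric operators
$L_{ab}=e^a\wedge\iota_{e_b}-e^b\wedge\iota_{e_a}$. On forms we have
$R^\ve(e_a,e_b)=\sum_{p<q}K_{abpq}L_{pq}$. Every $g_\ve$-harmonic $k$-form
$\omega$ thus satisfies
\begin{equation}\label{eq:Bochner}
0=\int_\M\Big(|D\omega|_\ve^2+\sum_{a<b,\;p<q}K_{abpq}\,
g_\ve(L_{ab}\omega,L_{pq}\omega)\Big)\,d\mathrm{vol}_{g_\ve}.
\end{equation}
By Proposition~\ref{prop:limit} and $R_\ch\ge c$, the sum in
\eqref{eq:Bochner} is at least
\[
c\sum_{i<j\le n}|L_{ij}\omega|_\ve^2-\frac{c'}{\sqrt\ve}\,|\omega|_\ve^2,
\]
where $c'$ is independent of $\omega$ and of $\ve\ge1$.

Expand $\omega=\sum_I\omega_Ie^I$ over increasing multi-indices of length $k$,
and let $h_I$ be the number of horizontal indices in $I$. Since $m<k<n$, we
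have $1\le k-m\le h_I\le k\le n-1$. Moreover, $-L_{ij}^2e^I$ equals $e^I$ if
exactly one of $i,j$ belongs to $I$, and is zero otherwise. Hence
\[
\sum_{i<j\le n}|L_{ij}\omega|_\ve^2=\sum_Ih_I(n-h_I)\,\omega_I^2
\ge(n-1)|\omega|_\ve^2 .
\]
Choose $\ve\ge1$ with $c'/\sqrt\ve<c(n-1)$. Then \eqref{eq:Bochner} forces
$\omega=0$, and the Hodge theorem for $g_\ve$ gives $H^k_{dR}(\M)=0$. \qed

\begin{thebibliography}{99}

\bibitem{AK} J.~A. \'Alvarez L\'opez and Y.~A. Kordyukov. Adiabatic limits and
spectral sequences for Riemannian foliations. \emph{Geom. Funct. Anal.},
10:977--1027, 2000.

\bibitem{BGa} F.~Baudoin and N.~Garofalo. Curvature-dimension inequalities and
Ricci lower bounds for sub-Riemannian manifolds with transverse symmetries.
\emph{J. Eur. Math. Soc.}, 19:151--219, 2017.

\bibitem{BG} F.~Baudoin and E.~Grong. Transverse Weitzenb\"ock formulas and de
Rham cohomology of totally geodesic foliations. \emph{Ann. Global Anal. Geom.},
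56:403--428, 2019. Statements are numbered as in arXiv:1711.08382.

\bibitem{BB} L.~B\'erard-Bergery and J.-P. Bourguignon. Laplacians and
Riemannian submersions with totally geodesic fibres. \emph{Illinois J. Math.},
26:181--200, 1982.

\bibitem{Bo} S.~Bochner. Vector fields and Ricci curvature. \emph{Bull. Amer.
Math. Soc.}, 52:776--797, 1946.

\bibitem{CG} J.~Cheeger and M.~Gromov. Collapsing Riemannian manifolds while
keeping their curvature bounded. I. \emph{J. Differential Geom.}, 23:309--346,
1986.

\bibitem{Co} D.~Corro. Collapsing regular Riemannian foliations with flat
leaves. arXiv:2403.11602.

\bibitem{GM} S.~Gallot and D.~Meyer. Op\'erateur de courbure et laplacien des
formes diff\'erentielles d'une vari\'et\'e riemannienne. \emph{J. Math. Pures
Appl.}, 54:259--284, 1975.

\bibitem{HR} G.~Habib and K.~Richardson. Modified differentials and basic
cohomology for Riemannian foliations. arXiv:1007.2955.

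\bibitem{Me} D.~Meyer. Sur les vari\'et\'es riemanniennes \`a op\'erateur de
courbure positif. \emph{C. R. Acad. Sci. Paris S\'er. A}, 272:482--485, 1971.

\bibitem{MRT} M.~Min-Oo, E.~A. Ruh, and P.~Tondeur. Vanishing theorems for the
basic cohomology of Riemannian foliations. \emph{J. Reine Angew. Math.},
415:167--174, 1991.

\bibitem{ON} B.~O'Neill. The fundamental equations of a submersion.
\emph{Michigan Math. J.}, 13:459--469, 1966.

\bibitem{Pe} P.~Petersen. \emph{Riemannian Geometry}. Third edition, Springer,
2016.

\bibitem{Po} W.~A. Poor. A holonomy proof of the positive curvature operator
theorem. \emph{Proc. Amer. Math. Soc.}, 79:454--456, 1980.

\bibitem{Ta68} S.~Tanno. The topology of contact Riemannian manifolds.
\emph{Illinois J. Math.}, 12:700--717, 1968.

\bibitem{Ta89} S.~Tanno. Variational problems on contact Riemannian manifolds.
\emph{Trans. Amer. Math. Soc.}, 314:349--379, 1989.

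\bibitem{Ya} K.~Yano. On harmonic and Killing vector fields. \emph{Ann. of
Math.}, 55:38--45, 1952.

\end{thebibliography}

\end{document}
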